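# DENOMINATORS IN THE REFINED STARK CONJECTURE FOR FUNCTION FIELDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For a finite abelian extension of global function fields with Galois group $G$, we show that the Rubin–Stark element of order $r$ lies in the $r$–th exterior power of the unit group after multiplication by an explicit integer $d(G,r)$. This integer is $1$ if $G$ is cyclic, and $|G|/\exp(G)$ if $r=2$. For every $G$ it is best possible for $r\le 2$ and for infinitely many other $r$, and it is best possible up to a bounded factor for all $r$.

## 0. Introduction

Let $K/k$ be a finite abelian extension of global fields, with Galois group $G$ of order $g$. When the $L$–functions of $K/k$ vanish to order at least $r$ at $s=0$, Stark's conjecture [14] expresses their $r$–th derivatives as the regulator of an element $\varepsilon_{S,T}\in\mathbf Q\wedge^rU_{S,T}$, where $U_{S,T}$ is a group of $S$–units of $K$. The integral theory asks for the denominator of this element. Rubin [11] conjectured that it lies in a lattice $\Lambda_{S,T}$, whose definition allows denominators as large as $g^{r-1}$, even for cyclic $G$.

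For function fields, Popescu [9] proved that $\varepsilon_{S,T}$ lies in $\mathbf Z[1/g]\wedge^rU_{S,T}$, and even in the product of this module with the Fitting ideal of the class group. For constant field extensions he proved a statement stronger than Rubin's, in which there is no denominator. He later showed that a question of Stark on denominators for $r=2$, and a strong form of Brumer's conjecture, have negative answers in general [10]. Rubin's conjecture for function fields was proved by Burns [2], and Burns, Kurihara and Sano [3] refined it to a formula for Fitting ideals of Selmer groups (see also [5]).

In this paper we ask how large the denominator really is. For a prime $\ell$, let $Q_\ell$ be the set of powers of $\ell$ which divide $g$, but are not the order of any subgroup $G_\ell^{\ell^j}$, $j\ge0$, of the $\ell$–Sylow subgroup $G_\ell$. Put
$$d(G,r)=\prod_\ell\ \prod_{\nu\in Q_\ell}\ell^{\,r-\lceil r/\nu\rceil}.\tag{1}$$
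Writing $\overline\wedge{}^r$ for the exterior power modulo torsion, we prove that for every abelian extension of function fields
$$d(G,r)\,\varepsilon_{S,T}\in\overline\wedge{}^rU_{S,T},\qquad d(G,r+1)\,\varepsilon_{S,T}\in\mathbf Z[G]_{r,S}\cdot\overline\wedge{}^rU_{S,T}.$$
In particular, the strong statement which [9] obtains for constant field extensions holds for all cyclic extensions. We show that it fails for every non-cyclic group.

§1 fixes the notation and quotes the theorem of [2] and [3] on which we rely. §2 contains the algebraic result behind (1). In §3 we prove the inclusions above (Theorem 3.1.2), together with versions involving the class group (Theorem 3.2.1); these contain the four main theorems of [9]. In §4 we show that $d(G,r)$ is the least possible denominator whenever $r\equiv0,1,2\pmod g$, and that it never exceeds the least one by more than a factor $d(G,g)$ (Theorem 4.3.1). We do not know whether it is the least one for every pair $(G,r)$. The function fields used in §4 are constructed in the Appendix.

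The starting point is that $\varepsilon_{S,T}$ is built from maximal minors of matrices over $\mathbf Z[G]$, an idea taken from [3, §5]. We deform the group ring along a formal curve. The minors then vanish to order $r$ at certain characters, and this forces divisibility by a large power of $\ell$. For $G=(\mathbf Z/\ell)^\kappa$, the exponent of $\ell$ in $g^r/d(G,r)$ is $\sum_{i<\kappa}\lceil r/\ell^i\rceil$, which is Griesmer's bound [6] for the length of a linear code. The argument was suggested in part by Bhargava's factorials [1], by the work of Sauermann and Wigderson [12] on polynomials vanishing to high order, and by Suzuki's generalization of Hilbert's Theorem 94 ([15], [7]).

## 1. Notation and known results

### 1.1. GENERAL NOTATION

Let $K/k$ be a finite abelian extension of global function fields, $G=G(K/k)$, $g=|G|$ and $R=\mathbf Z[G]$. Exterior powers and Fitting ideals are taken over $R$, unless stated otherwise. For a ring $O$ and a $\mathbf Z$–module $M$, we write $OM=O\otimes M$. For a character $\chi$, let $e_\chi=g^{-1}\sum_\sigma\chi(\sigma)\sigma^{-1}$.

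If $M$ is a finitely generated $R$–module, then $r_\chi(M)=\dim e_\chi\mathbf CM$, $M^*=\operatorname{Hom}_R(M,R)$, and $\overline\wedge{}^rM$ is the image of $\wedge^rM$ in $\mathbf Q\wedge^rM$.

As in [9], we consider data $(K/k,S,T,r)$ satisfying the following hypotheses.

**(H)** $S$ and $T$ are finite, nonempty, disjoint sets of primes of $k$. The set $S$ contains the ramified primes and $r$ distinct primes $v_1,\dots,v_r$ which split completely in $K$. The set $S_0=S\setminus\{v_1,\dots,v_r\}$ is nonempty.

We use the following objects:

- $K_T^\times$, the group of elements of $K^\times$ congruent to $1$ at all primes above $T$.
- $U_{S,T}$, the group of $S$–units in $K_T^\times$. It is torsion free.
- $A_{S,T}$, the $S$–ray class group of $K$ modulo the primes above $T$.
- $X_S$, the group of formal sums of primes of $K$ above $S$ whose coefficients add up to $0$.
- $\Theta_{S,T}(s)=\sum_\chi L_{S,T}(s,\chi)e_{\chi^{-1}}$, the $S$–truncated, $T$–modified Stickelberger function.

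We have $r_\chi:=r_\chi(U_{S,T})=r_\chi(X_S)\ge r$. For a torsion free $R$–module $M$, we let $M_{r,S}$ be the submodule killed by all $e_\chi$ with $r_\chi>r$.

### 1.2. THE RUBIN–STARK ELEMENT

Fix primes $w_i\mid v_i$ of $K$. Define $\operatorname{Ord}_i\in U_{S,T}^*$ by
$$\operatorname{Ord}_i(u)=\sum_{\sigma\in G}\operatorname{ord}_{\sigma w_i}(u)\,\sigma,$$
and let $\operatorname{Ord}=\operatorname{Ord}_1\wedge\dots\wedge\operatorname{Ord}_r$.

Rubin's regulator is $\prod_i\log\mathrm Nv_i$ times $\operatorname{Ord}$, and $\lim_{s\to0}s^{-r}\Theta_{S,T}(s)$ is $\prod_i\log\mathrm Nv_i$ times $\Theta_{S_0,T}(0)$. The Rubin–Stark element of [9, §1.6] is therefore the unique element such that
$$\varepsilon_{S,T}\in(\mathbf Q\wedge^rU_{S,T})_{r,S},\qquad \operatorname{Ord}(\varepsilon_{S,T})=\Theta_{S_0,T}(0).\tag{2}$$

### 1.3. SELMER GROUPS

Let $\operatorname{Sel}_{S_0,T}$ be the cokernel of the map
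$$\prod_w\mathbf Z\longrightarrow\operatorname{Hom}_{\mathbf Z}(K_T^\times,\mathbf Z),\qquad(x_w)\longmapsto\sum_wx_w\operatorname{ord}_w,$$
where $w$ runs over the primes of $K$ not above $S_0\cup T$. We let $G$ act by $(\sigma f)(x)=f(\sigma x)$. In [3] the contragredient action is used, which accounts for the involution $\#$ appearing there.

The following is [3, Theorem 1.5]. It is unconditional for function fields by the main theorem of [2].

**Theorem 1.3.1 (Burns; Burns–Kurihara–Sano).** *Assume* (H).

(1) *The ideal $\operatorname{Fitt}(\operatorname{Sel}_{S_0,T})$ is generated by $\Theta_{S_0,T}(0)$.*

(2) *There is an exact sequence of $R$–modules $0\to A_{S,T}\to\nabla\to X_S\to0$ such that the $r$–th Fitting ideal of $\nabla$ is $\{\Phi(\varepsilon_{S,T}):\Phi\in\wedge^rU_{S,T}^*\}$.*

### 1.4. THE INTEGERS $d(G,r)$

When a prime $\ell$ is fixed, $\ell^a$ and $\ell^m$ denote the order and the exponent of $G_\ell$, and $\operatorname{ord}_\ell$ is the $\ell$–adic valuation. Thus
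$$Q_\ell=\{\ell,\ell^2,\dots,\ell^a\}\setminus\{|G_\ell^{\ell^j}|:0\le j<m\}$$
has $a-m$ elements, all dividing $\ell^{a-1}$. The following are immediate from (1).

(a) $d(G,0)=d(G,1)=1$ and $d(G,2)=g/\exp(G)$.

(b) $d(G,r)$ divides $d(G,r+1)$, which divides $(g/\exp(G))^r$.

(c) If $G$ is cyclic, then $d(G,r)=1$ for all $r$.

## 2. Determinants over group rings

### 2.1. BINOMIAL SERIES

Fix a prime $\ell$. Write $G_\ell=\langle\sigma_1\rangle\times\dots\times\langle\sigma_\kappa\rangle$, with $\sigma_i$ of order $n_i$ and $n_1\ge\dots\ge n_\kappa>1$. Let $F$ be a finite unramified extension of $\mathbf Q_\ell$, whose ring of integers $O$ contains elements $\lambda_1,\dots,\lambda_\kappa$ with $\mathbf F_\ell$–linearly independent residues. For $\gamma\in\Gamma=\bigoplus_i n_i^{-1}\mathbf Z$, put
$$B_\gamma=\prod_i(1+\lambda_iz)^{\gamma_i}\in F[[z]].$$
Let $\mathcal B$ be the $O[[z]]$–module spanned by these series. Note that $B_\gamma\in O[[z]]^\times$ if $\gamma\in\mathbf Z^\kappa$.

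**Lemma 2.1.1.** *For every $t\ge0$, the module $\mathcal B$ contains a series $cz^t+(\text{higher terms})$ with $\operatorname{ord}_\ell(c)=-\beta(t)$, where*
$$\beta(t)=mt+\sum_{\nu\in Q_\ell}\lfloor t/\nu\rfloor.$$

**Proof.** For $0\le j\le m$, let $\Gamma_j=\{\gamma\in\Gamma:\ell^j\gamma\in\mathbf Z^\kappa\}$, and let $\mathcal B_j$ be the $O[[z]]$–span of the $B_\gamma$ with $\gamma\in\Gamma_j$. Let $y_j=z/\ell^j$, and let $\mathcal D_j$ be the ring of series $\sum_nc_ny_j^n/n!$ with $c_n\in O$. With $N_j=[\Gamma_j:\Gamma_{j-1}]$, define nondecreasing functions
$$\mu_0(t)=\operatorname{ord}_\ell(t!),\qquad\mu_j(t)=\lfloor t/N_j\rfloor+\mu_{j-1}(\lfloor t/N_j\rfloor).$$
We show by induction on $j$ that, for every $t$, there is a series
$$f_{j,t}=y_j^t/t!+(\text{higher terms})\in\mathcal D_j\quad\text{with}\quad\ell^{\mu_j(t)}f_{j,t}\in\mathcal B_j.$$
For $j=0$ we take $z^t/t!$.

Let $j\ge1$ and $y=y_j$. Since $y_{j-1}=\ell y$, the series $\ell^{-i}f_{j-1,i}$ lies in $\mathcal D_j$ and is congruent to $y^i/i!$ modulo $\ell\mathcal D_j$. For an integer $b$ we have
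$$(1+\lambda z)^{b/\ell^j}=\sum_nb(b-\ell^j)\cdots(b-(n-1)\ell^j)\,\lambda^ny^n/n!.$$
Hence, for $\gamma\in\Gamma_j$, the series $B_\gamma$ lies in $\mathcal D_j$ and is congruent to $\exp(x_\gamma y)$ modulo $\ell\mathcal D_j$, where $x_\gamma=\ell^j\sum_i\gamma_i\lambda_i$.

Let $\gamma$ run over representatives of $\Gamma_j/\Gamma_{j-1}$. By the choice of the $\lambda_i$, the $x_\gamma$ are distinct modulo $\ell$. Write $t+1=\sum_\gamma t_\gamma$ with $0\le t_\gamma\le\lfloor t/N_j\rfloor+1$, and consider the $t+1$ series
$$\ell^{-i}f_{j-1,i}B_\gamma,\qquad0\le i<t_\gamma.$$
Each lies in $\mathcal B_j$ after multiplication by $\ell^{\mu_j(t)}$. Its coefficient of $y^n/n!$ is congruent to $\binom nix_\gamma^{n-i}$ modulo $\ell$. For $0\le n\le t$, these residues form a confluent Vandermonde matrix. It is invertible, since a nonzero polynomial of degree at most $t$ cannot have $t+1$ roots counted with multiplicity. A suitable $O$–linear combination of our series is therefore the required $f_{j,t}$.

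Finally, $N_{j+1}\cdots N_m=|G_\ell^{\ell^j}|$, so that
$$\mu_m(t)=\sum_{j=0}^{m-1}\big\lfloor t/|G_\ell^{\ell^j}|\big\rfloor+\sum_{i>a}\lfloor t/\ell^i\rfloor=\operatorname{ord}_\ell(t!)-\sum_{\nu\in Q_\ell}\lfloor t/\nu\rfloor.$$
The series $\ell^{\mu_m(t)}f_{m,t}$ has the stated leading term. $\square$

### 2.2. MAXIMAL MINORS

Let $\phi=(\phi_1,\dots,\phi_{n-r}):R^n\to R^{n-r}$ be $R$–linear. Define $\xi(\phi)\in\wedge^rR^n$ by
$$(f_1\wedge\dots\wedge f_r)(\xi(\phi))=\det(f_1,\dots,f_r,\phi_1,\dots,\phi_{n-r})\tag{3}$$
for all linear forms $f_i$ on $R^n$. Up to sign, its coordinates are the maximal minors of $\phi$. The same definition applies over any commutative ring. For a submodule $U\subseteq R^n$, we regard $\mathbf Q\wedge^rU$ as a subspace of $\mathbf Q\wedge^rR^n$.

**Theorem 2.2.1.** *Let $U\subseteq\ker\phi$ be a submodule such that $R^n/U$ is torsion free and $r_\chi(U)\ge r$ for all $\chi$. Then*

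(1) *$\xi(\phi)\in\mathbf Q\wedge^rU$, and $e_\chi\xi(\phi)=0$ whenever $r_\chi(U)>r$.*

(2) *$d(G,r)\,\xi(\phi)\in\overline\wedge{}^rU$.*

**Proof.** Fix a prime $\ell$, keep the notation of §2.1, and let characters take values in $\overline F$. A subscript $\chi$ on a matrix means that $\chi$ has been applied to its entries. The map $\chi:\overline F[G]^n\to\overline F^n$ sends $e_\chi\overline FU$ isomorphically onto a subspace $U_\chi\subseteq\ker\phi_\chi$, of dimension at least $r$.

If $\phi_\chi$ is not surjective, then $\xi(\phi_\chi)=0$. Otherwise $U_\chi=\ker\phi_\chi$ has dimension $r$. In both cases
$$\xi(\phi_\chi)\in\wedge^rU_\chi,\tag{4}$$
and part (1) follows. For part (2) we may assume $r\ge1$. Put $W=\overline\wedge{}^rU$.

**Step 1.** For $\sigma\in G$ with $\ell$–component $\prod_i\sigma_i^{b_i}$, $0\le b_i<n_i$, put $B_\sigma=B_{(b_i/n_i)_i}$. These series span $\mathcal B$, and $B_\sigma B_\tau\in O[[z]]^\times B_{\sigma\tau}$. Hence
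$$\mathcal R=\bigoplus_{\sigma\in G}O[[z]]\,B_\sigma\cdot\sigma$$
is a subring of $F[[z]][G]$. Setting $z=0$ maps it onto $O[G]$.

Since $R^n/U$ is torsion free, there is a $\mathbf Z$–linear retraction $\theta:R^n\to U$. Define
$$\Psi:R^n\longrightarrow U\otimes_{\mathbf Z}R,\qquad\Psi(x)=\sum_\sigma\theta(\sigma^{-1}x)\otimes\sigma.$$
This is a map of free $R$–modules, with $R$ acting on the second factor of the target. Its specializations $\Psi_\chi:\overline F^n\to\overline FU$ satisfy
$$\Psi_\chi(\chi(x))=g\,x\qquad\text{for }x\in e_\chi\overline FU.\tag{5}$$

Lift the matrices of $\phi$ and $\Psi$ to matrices $\tilde\phi$ and $\tilde\Psi$ over $\mathcal R$. Let $\eta$ be the image of
$$(\wedge^r\tilde\Psi)(\xi(\tilde\phi))\in(\wedge_{\mathbf Z}^rU)\otimes_{\mathbf Z}\mathcal R$$
in $W\otimes_{\mathbf Z}\mathcal R$. Write $\eta=\sum_\sigma\eta_\sigma\otimes\sigma$, so that
$$\eta_\sigma\in B_\sigma\cdot(OW)[[z]].\tag{6}$$

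**Step 2.** For characters $\psi$ and $\chi$, we have in $(e_\psi\overline FW)[[z]]=\wedge^r(e_\psi\overline FU)[[z]]$ the equality
$$\sum_\sigma\chi(\sigma)\,e_\psi\eta_\sigma=\big(\wedge^r(e_\psi\tilde\Psi_\chi)\big)\big(\xi(\tilde\phi_\chi)\big).\tag{7}$$
By (3), each coordinate of the right side is the determinant of an $n\times n$ matrix, consisting of $r$ rows of $e_\psi\tilde\Psi_\chi$ and all rows of $\tilde\phi_\chi$. If $\psi\ne\chi$, then (5) shows that at $z=0$ this matrix kills $U_\chi$. It thus has corank at least $r$ at $z=0$, so its determinant is divisible by $z^r$.

Fourier inversion now gives $e_\psi\eta_\sigma\equiv\psi(\sigma)^{-1}e_\psi\eta_1\pmod{z^r}$ for all $\psi$. That is,
$$\eta_1\equiv\sigma\eta_\sigma\pmod{z^r}\qquad\text{for all }\sigma\in G.\tag{8}$$

**Step 3.** Take $\psi=\chi$ and $z=0$ in (7). By (8), the left side is $g\,e_\chi\eta_1(0)$. By (4) and (5), the right side is $g^re_\chi\xi(\phi)$. Therefore $\eta_1(0)=g^{r-1}\xi(\phi)$.

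**Step 4.** Relations (6) and (8), applied to $\sigma^{-1}$, show that $B_\sigma\eta_1$ is congruent modulo $z^r$ to an element of $(OW)[[z]]$. The same is then true of $f\eta_1$ for every $f\in\mathcal B$. Take for $f$ the series of Lemma 2.1.1 with $t=r-1$. The coefficient of $z^{r-1}$ gives
$$\ell^{-\beta(r-1)}g^{r-1}\xi(\phi)\in OW.$$
Moreover,
$$a(r-1)-\beta(r-1)=\sum_{\nu\in Q_\ell}\big(r-1-\lfloor(r-1)/\nu\rfloor\big)=\operatorname{ord}_\ell d(G,r).$$
Since $\ell$ was arbitrary, part (2) follows. $\square$

**Corollary 2.2.2.** *In the situation of Theorem 2.2.1, let $J=\{x\in R:\chi(x)=0\text{ whenever }r_\chi(U)>r\}$. Then*
$$d(G,r+1)\,\xi(\phi)\in J\cdot\overline\wedge{}^rU.$$

**Proof.** Extend $\phi$ by zero to $R^n\oplus Rb$. The submodule $U\oplus Jb$ satisfies the hypotheses of the theorem with $r+1$ in place of $r$, and the new element $\xi$ is $\pm\xi(\phi)\wedge b$. It remains to note that
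$$\overline\wedge{}^{r+1}(U\oplus Jb)=\overline\wedge{}^{r+1}U\oplus(J\cdot\overline\wedge{}^rU)\wedge b.\qquad\square$$

## 3. Explicit denominators

### 3.1. UNITS

Assume (H) and put $U=U_{S,T}$. Choose generators $f_1,\dots,f_n$ of $U^*$ with $f_i=\operatorname{Ord}_i$ for $i\le r$, and use them to embed $U$ in $R^n$. Taking the coefficient of $1$ identifies $U^*$ with $\operatorname{Hom}_{\mathbf Z}(U,\mathbf Z)$. Every $\mathbf Z$–linear form on $U$ therefore extends to $R^n$, so $R^n/U$ is torsion free.

**Proposition 3.1.1** (compare [3, §5]). *The element $\varepsilon_{S,T}$ is an $R$–linear combination of elements $\xi(\phi)$, where $\phi:R^n\to R^{n-r}$ vanishes on $U$.*

**Proof.** Let $C=U^*/(f_1,\dots,f_r)$. The group $K_T^\times/U$ embeds in a group of divisors, so it is free. Restriction $\operatorname{Hom}_{\mathbf Z}(K_T^\times,\mathbf Z)\to U^*$ is thus surjective, and it induces a surjection $\operatorname{Sel}_{S_0,T}\to C$. By Theorem 1.3.1(1), $\Theta_{S_0,T}(0)\in\operatorname{Fitt}(C)$.

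The relations among $f_1,\dots,f_n$ are the linear forms on $R^n$ which vanish on $U$. Hence $\operatorname{Fitt}(C)$ is generated by the minors formed from the last $n-r$ columns of the maps $\phi$ in the statement. By (3) and Theorem 2.2.1(1), such a minor equals $\operatorname{Ord}(\xi(\phi))$, and $\xi(\phi)\in(\mathbf Q\wedge^rU)_{r,S}$. Some $R$–linear combination of the $\xi(\phi)$ therefore satisfies (2). $\square$

**Theorem 3.1.2.** *If $(K/k,S,T,r)$ satisfies* (H)*, then*

(1) $d(G,r)\,\varepsilon_{S,T}\in\overline\wedge{}^rU_{S,T}$.

(2) $d(G,r+1)\,\varepsilon_{S,T}\in\mathbf Z[G]_{r,S}\cdot\overline\wedge{}^rU_{S,T}$.

**Proof.** Combine Proposition 3.1.1 with Theorem 2.2.1(2) and Corollary 2.2.2. $\square$

### 3.2. CLASS GROUPS

**Theorem 3.2.1.** *Assume* (H)*. Suppose that $G$ is generated by $\kappa\ge1$ elements, and put $\rho=(\kappa-1)|S_0|+\binom\kappa2+1$. Then*

(1) *$d(G,\rho+1)\,\Phi(\varepsilon_{S,T})\in\mathbf Z[G]_{r,S}\operatorname{Fitt}(A_{S,T})$ for all $\Phi\in\wedge^rU_{S,T}^*$.*

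(2) $g^r\,d(G,\rho+1)\,\varepsilon_{S,T}\in\mathbf Z[G]_{r,S}\operatorname{Fitt}(A_{S,T})\cdot\overline\wedge{}^rU_{S,T}$.

**Proof.** (1) The module $X_{S_0}$ is the kernel of $\bigoplus_{v\in S_0}\mathbf Z[G/G_v]\to\mathbf Z$, where $G_v$ is the decomposition group. The source has a presentation with $|S_0|$ generators and $\kappa|S_0|$ relations. The target has a free resolution which begins with ranks $1,\kappa,\binom{\kappa+1}2$. The mapping cone presents $X_{S_0}$ with $|S_0|+\kappa-1$ generators and $\kappa|S_0|+\binom{\kappa+1}2$ relations. There are thus $\rho$ more relations than generators.

Since $X_S\simeq X_{S_0}\oplus R^r$, we have $\nabla\simeq\nabla_0\oplus R^r$, where $\nabla_0$ is an extension of $X_{S_0}$ by $A_{S,T}$. By Theorem 1.3.1(2), $\Phi(\varepsilon_{S,T})\in\operatorname{Fitt}(\nabla_0)$.

Lift the generators of $X_{S_0}$ to $\nabla_0$ and add generators of $A_{S,T}$. This gives a surjection $\pi:R^h\to\nabla_0$ such that $\pi^{-1}(A_{S,T})$ is the image of a map $\phi:R^{h+\rho}\to R^h$. The cokernel of $\phi$ is $X_{S_0}$, so $U'=\ker\phi$ has $r_\chi(U')=\rho+r_\chi-r$. Corollary 2.2.2 gives
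$$d(G,\rho+1)\,\xi(\phi)\in\mathbf Z[G]_{r,S}\cdot\overline\wedge{}^\rho U'.\tag{9}$$

Let $N=\ker(\pi\phi)$. Then $U'\subseteq N$, $A_{S,T}=R^{h+\rho}/N$ and $\ker\pi=\phi(N)$. Hence $\operatorname{Fitt}(\nabla_0)$ is generated by the elements
$$\det(\phi y_1,\dots,\phi y_h)=\pm\,\xi(\phi)\wedge y_1\wedge\dots\wedge y_h\in\wedge^{h+\rho}R^{h+\rho}=R,\qquad y_i\in N.$$
Since $\operatorname{Fitt}(A_{S,T})$ is the image of $\wedge^{h+\rho}N$ in $R$, the assertion follows from (9).

(2) Embed $U$ in $R^n$ as in §3.1, with $\mathbf Z$–linear retraction $\theta$. The $R$–linear map $\theta'=\sum_\sigma\sigma\theta\sigma^{-1}:R^n\to U$ restricts to multiplication by $g$ on $U$. Thus $g^r\varepsilon_{S,T}=(\wedge^r\theta')(\varepsilon_{S,T})$. The coordinates of $\varepsilon_{S,T}$ in $\wedge^rR^n$ have the form $\Phi(\varepsilon_{S,T})$, so part (1) applies to them. $\square$

After inverting $g$, we recover Theorems 3.1.1 and 3.2.1 of [9]. By §1.4(c), Theorems 4.2.9 and 4.3.1 of [9] extend as follows.

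**Corollary 3.2.2.** *Let $K/k$ be any cyclic extension, and assume* (H)*. Then*
$$\Theta_{S_0,T}(0)\in\mathbf Z[G]_{0,S_0}\operatorname{Fitt}(A_{S_0,T})\quad\text{and}\quad\varepsilon_{S,T}\in\mathbf Z[G]_{r,S}\cdot\overline\wedge{}^rU_{S,T}.$$

**Remark.** Without the factor $\mathbf Z[G]_{0,S_0}$, the first inclusion is proved in [3]. We do not claim that the constants in Theorem 3.2.1 are optimal.

## 4. Sharpness

Let $\delta(G,r)$ be the least positive integer which can replace $d(G,r)$ in Theorem 3.1.2(1), for all data with Galois group $G$ in all characteristics. Define $\delta'(G,r)$ in the same way for Theorem 3.1.2(2). Then $\delta(G,r)$ and $\delta'(G,r-1)$ both divide $d(G,r)$.

Fix a prime $\ell\mid g$ and an integer $r\ge1$. Write $G=P\times\Delta$ with $P=G_\ell$, and let $I$ be the augmentation ideal of $\mathbf Z_\ell[P]$. Our examples will have characteristic $\ell$.

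### 4.1. FROM MODULES TO FUNCTION FIELDS

**Theorem 4.1.1.** *Let $E$ be a finite $\ell$–group.*

(1) *There is a function field $k$ of characteristic $\ell$, with a prime $v_0$ of degree one, such that the $\ell$–part of the class number $h_k$ is $|E^{\mathrm{ab}}|$, and $k$ has an unramified Galois extension with group $E\times\Delta$ in which $v_0$ splits completely.*

(2) *Let $\mathcal G$ be a finite $\ell$–group generated by $E$ and a subgroup $D$. Then this field $k$ has a Galois extension with group $\mathcal G$, unramified outside $v_0$, in which $D$ is a decomposition group at $v_0$.*

**Proof.** See Appendix. $\square$

**Definition 4.1.2.** A *test module of level $r$* is a $\mathbf Z_\ell[P]$–module $M$, free of finite rank over $\mathbf Z_\ell$, such that $M$ maps onto $I$, the group $M_P=M/IM$ is finite, and every nontrivial character of $P$ occurs in $M$ with multiplicity at least $r$.

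**Proposition 4.1.3.** *If $M$ is a test module of level $r$, then $|P|^r$ divides both $\delta(G,r)\,|M_P|$ and $\delta'(G,r-1)\,|M_P|$.*

**Proof.** Let $\partial:M\to I$ be a surjection. Choose $x_1,\dots,x_{r-1}\in\ker\partial$ and $x_r\in M$ whose $\chi$–components are linearly independent for every $\chi\ne1$. Then $\sum_i\alpha_ix_i=0$ only if all the $\alpha_i\in\mathbf Z_\ell[P]$ are multiples of $\sum_{\sigma\in P}\sigma$. By the Artin–Rees lemma, for large $N$,
$$\textstyle\sum_i\alpha_ix_i\in\ell^NM\ \Longrightarrow\ \operatorname{aug}(\alpha_i)\equiv0\pmod{|P|}\text{ for all }i.\tag{10}$$

Put $\overline M=M/\ell^NM$ and $\mathcal G=\overline M\rtimes P$. Following the usual passage from module extensions to group extensions (see [7]), let $E$ be the image in $\mathcal G$ of the group
$$\tilde E=\{(x,\sigma)\in M\rtimes P:\partial x=\sigma-1\}.$$
The first coordinates of the elements of $\tilde E$ span $M$, so $E$ and $P$ generate $\mathcal G$.

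The elements $\sigma-1$, $\sigma\ne1$, form a $\mathbf Z_\ell$–basis of $I$. Hence there is a $\mathbf Z_\ell$–linear surjection $M\to E^{\mathrm{ab}}$ sending $x$ to the class of $(x,\sigma)$ whenever $(x,\sigma)\in\tilde E$. The rule $(x,\sigma)(x',\tau)=(x+\sigma x',\sigma\tau)$ shows that it factors through $M_P$. Thus $|E^{\mathrm{ab}}|$ divides $|M_P|$.

Take $k$ and $v_0$ from Theorem 4.1.1, with constant field $\mathbf F_q$. Let $S_0=\{v_0\}$, and $T=\{v\}$ for some prime $v\ne v_0$. For any extension of $k$ and any data with these $S_0$ and $T$, equation (2) gives
$$\operatorname{aug}\operatorname{Ord}(\varepsilon_{S,T})=\zeta_{k,S_0,T}(0)=h_k\,\frac{\mathrm Nv-1}{q-1}.\tag{11}$$
The $\ell$–part of this integer is $|E^{\mathrm{ab}}|$.

Apply Theorem 4.1.1(2) with $D=P$, and compose the resulting extension with the $\Delta$–extension of part (1). We obtain $L/k$ with group $\mathcal G\times\Delta$. The fixed field $K$ of $\overline M$ has group $G$ over $k$. The extension $L/K$ is abelian, unramified, and completely split above $v_0$.

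By Chebotarev's theorem there are distinct primes $v_1,\dots,v_r\notin\{v_0,v\}$, split in $K$, and primes $w_i\mid v_i$ whose Frobenius elements in $\overline M$ are the classes of the $x_i$. Put $S=\{v_0,\dots,v_r\}$. For $u\in U_{S,T}$, Artin reciprocity gives
$$\textstyle\sum_i\operatorname{Ord}_i(u)\,x_i\in\ell^NM,$$
where $\Delta$ acts trivially on $M$. By (10), $\operatorname{aug}\circ\operatorname{Ord}$ maps $\overline\wedge{}^rU_{S,T}$ into $|P|^r\mathbf Z$. Comparison with (11) proves the first assertion.

For the second, let $L/k$ be the extension with group $E\times\Delta$, and let $K$ be the fixed field of $E\cap\overline M$. Again $G(K/k)=G$. The group $E\cap\overline M$ contains the classes of $x_1,\dots,x_{r-1}$, so we can choose $v_1,\dots,v_{r-1}$ as before. Now all primes of $S=\{v_0,\dots,v_{r-1}\}$ split in $K$, and $\mathbf Z[G]_{r-1,S}$ is generated by $\sum_{\sigma\in G}\sigma$. Hence $\operatorname{aug}\circ\operatorname{Ord}$ maps $\mathbf Z[G]_{r-1,S}\cdot\overline\wedge{}^{r-1}U_{S,T}$ into $g|P|^{r-1}\mathbf Z$, and we conclude by (11). $\square$

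### 4.2. CONSTRUCTION OF TEST MODULES

Put
$$c(r)=ar-\operatorname{ord}_\ell d(G,r)=mr+\sum_{\nu\in Q_\ell}\lceil r/\nu\rceil.$$
We use the generators $\sigma_1,\dots,\sigma_\kappa$ of $P$ chosen in §2.1.

**Lemma 4.2.1.** *There is a test module of level $r$ with $|M_P|\le\ell^{c(r)}$ in each of the following cases:*

(1) $r\le\ell$.

(2) $r=|P|/\ell$.

(3) *$P\simeq(\mathbf Z/\ell)^\kappa$ and $r>(\kappa-1)(\ell-1)\ell^{\kappa-1}$.*

**Proof.** (1) Let $t_i=-\sum_{h=1}^{\ell-1}(1-\sigma_i)^h/h$ for $1\le i\le\kappa$, and $t_i=0$ for other $i$. These elements generate $I$. The truncated logarithm is a homomorphism $P\to I/I^\ell$, so $n_it_i\in I^\ell$. Let $M\subseteq I^{\oplus r}$ be generated by the vectors
$$y_j=(t_j,t_{j-1},\dots,t_{j-r+1}),\qquad1\le j\le\kappa+r-1.$$
The first coordinate maps $M$ onto $I$.

The $r\times r$ minors of these vectors generate $I^r$. Indeed, give $t_i$ the weight $i^2$. For $j_1<\dots<j_r$, the corresponding minor is $t_{j_1}t_{j_2-1}\cdots t_{j_r-r+1}$ plus monomials of greater weight, and every monomial of degree $r$ arises as such a first term.

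By Cramer's rule, $I^r\cdot\mathbf Z_\ell[P]^r\subseteq I^{r-1}M$. Hence each nontrivial character has multiplicity $r$ in $M$. Since $r\le\ell$, we also get $I^\ell\cdot\mathbf Z_\ell[P]^r\subseteq IM$. The class of $y_j$ in $M_P$ is therefore killed by $n_{\max(1,j-r+1)}$, and
$$|M_P|\le n_1^rn_2\cdots n_\kappa=\ell^{c(r)}.$$

For parts (2) and (3), let $C=\langle\sigma\rangle$ run over the nontrivial cyclic subgroups of $P$, and put
$$M(C)=\mathbf Z_\ell[P]/(1+\sigma+\dots+\sigma^{\ell-1}).$$
This module is $\mathbf Z_\ell$–free, and $|M(C)_P|=\ell$. It contains exactly the characters with $|\chi(C)|=\ell$, each once. The ideal $(\sigma-1)\mathbf Z_\ell[P]$ has the same characters, and coinvariants of the same order, as $\bigoplus_{1\ne C'\subseteq C}M(C')$.

Suppose that integers $\omega(C)\ge1$ satisfy
$$\sum_{|\chi(C)|=\ell}\omega(C)\ge r\quad\text{for all }\chi\ne1,\qquad\sum_C\omega(C)=c(r).\tag{12}$$
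In $\bigoplus_CM(C)^{\omega(C)}$, replace one copy of $\bigoplus_{1\neq C\subseteq\langle\sigma_i\rangle}M(C)$ by $(\sigma_i-1)\mathbf Z_\ell[P]$, for each $i$. The result maps onto $I$ and is a test module of the required kind. It remains to solve (12).

(2) Define $\omega$ by $\ell\,\omega(C)=|C|/\ell+\#\{\sigma:\langle\sigma\rangle\supseteq C\}$. The right side is $|C|$ plus the number of generators of the cyclic groups strictly containing $C$, so it is divisible by $\ell$. If $\chi$ has order $f>1$, then
$$\ell\sum_{|\chi(C)|=\ell}\omega(C)=\frac{\#\{\sigma:\chi(\sigma)\text{ has order }\ell\}}{\ell-1}+\#\{\sigma:\chi(\sigma)\ne1\}=\frac{|P|}f+|P|-\frac{|P|}f=\ell r.$$
In the same way,
$$\ell\sum_C\omega(C)=\frac{|P|-1}{\ell-1}+\sum_{j=0}^{m-1}\#\{\sigma:\sigma^{\ell^j}\ne1\}=|P|\Big(m+\sum_{\nu\in Q_\ell}\frac1\nu\Big)=\ell\,c(r).$$

(3) We use the codes of Solomon and Stiffler [13]. Write $r=t\ell^{\kappa-1}-\sum_{i=0}^{\kappa-2}j_i\ell^i$ with $0\le j_i<\ell$. Choose subgroups $H_i$ of order $\ell^{i+1}$, and put $\omega(C)=t-\sum_{i:\,C\subseteq H_i}j_i$. The hypothesis on $r$ gives $\omega(C)\ge1$.

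A character is nontrivial on at most $\ell^i$ of the subgroups $C\subseteq H_i$, and a nontrivial character is nontrivial on exactly $\ell^{\kappa-1}$ of all the $C$. This gives the inequality in (12). Finally,
$$\sum_C\omega(C)=t(1+\dots+\ell^{\kappa-1})-\sum_ij_i(1+\dots+\ell^i)=\sum_{i=0}^{\kappa-1}\lceil r/\ell^i\rceil=c(r).\qquad\square$$

### 4.3. THE LEAST DENOMINATOR

**Theorem 4.3.1.** *Let $r\ge1$ and $\ell\mid g$, and let $\delta$ be either $\delta(G,r)$ or $\delta'(G,r-1)$.*

(1) *If $r=t|G_\ell|/\ell+j$ with integers $t\ge0$ and $0\le j\le\ell$, then $\operatorname{ord}_\ell\delta=\operatorname{ord}_\ell d(G,r)$. In particular, $\delta=d(G,r)$ whenever $r\equiv0,1,2\pmod g$.*

(2) *If $G_\ell$ is elementary abelian, then $\operatorname{ord}_\ell\delta=\operatorname{ord}_\ell d(G,r)$ for all sufficiently large $r$.*

(3) *For every $r$, the integer $d(G,r)/\delta$ divides $d(G,g)$. Consequently*
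$$\lim_{r\to\infty}\delta(G,r)^{1/r}=\prod_\ell\prod_{\nu\in Q_\ell}\ell^{1-1/\nu}.$$

**Proof.** Levels add under direct sums of test modules. If $|P|/\ell$ divides $r_1$, then so does every $\nu\in Q_\ell$, and $c(r_1+r_0)=c(r_1)+c(r_0)$. Parts (1) and (2) now follow from Lemma 4.2.1 and Proposition 4.1.3.

For part (3), write $r=r_1+r_0$ with $r_1$ as above and $0\le r_0<|P|/\ell$. The ideal $I$ is a test module of level $1$ with $|I_P|=|P|$. Add $r_0$ copies of it to the module of level $r_1$ just obtained (the zero module if $r_1=0$). Proposition 4.1.3 gives
$$\operatorname{ord}_\ell\delta\ge\operatorname{ord}_\ell d(G,r_1)=\operatorname{ord}_\ell d(G,r)-\operatorname{ord}_\ell d(G,r_0),$$
and $d(G,r_0)$ divides $d(G,g)$. $\square$

**Corollary 4.3.2.** *For every $G$ we have $\delta(G,2)=g/\exp(G)$. Moreover, the following are equivalent:*

(1) *$G$ is cyclic.*

(2) *$\varepsilon_{S,T}\in\mathbf Z[G]_{r,S}\cdot\overline\wedge{}^rU_{S,T}$ for all data with Galois group $G$.*

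(3) *$\delta(G,r)$ is bounded as $r\to\infty$.*

**Remark.** For $G=(\mathbf Z/\ell)^2$, the theorem gives $\delta(G,r)=\ell^{\,r-\lceil r/\ell\rceil}$ for all $r$. For general $G$ we have not determined the bounded factor in Theorem 4.3.1(3). Nor have we determined the least $\ell$–part of the denominator in a fixed characteristic different from $\ell$.

## Appendix

We prove Theorem 4.1.1, writing $p=\ell$ for the characteristic. Part (1) is a monodromy argument on the ordinary locus. The $p$–adic monodromy of the generic curve itself was determined by Ekedahl [4].

**Proof of (1).** Put $H=E\times\Delta$, and fix $N$ with $p^N>|H|$.

**Step 1.** Choose a surjection onto $H$ from the free group on $x_1,\dots,x_n$, with $n\ge1$. The image of its kernel in $\mathbf Z^n$ is a lattice with quotient $H^{\mathrm{ab}}$. Choose words $\rho_1,\dots,\rho_n$ in the kernel which map to a basis of this lattice.

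Let $\mathcal F$ be the free group of rank $\gamma=2n$ on $x_1,\dots,x_n,y_1,\dots,y_n$. Extend the surjection to $\theta:\mathcal F\to H$ by $\theta(y_i)=1$. Let $\alpha$ be the composite of the automorphisms $(x_i,y_i)\mapsto(x_i,y_i\rho_i)$ and $(x_i,y_i)\mapsto(x_iy_i,y_i)$. Then
$$\theta\alpha=\theta,\qquad\mathcal F^{\mathrm{ab}}/(\alpha-1)\mathcal F^{\mathrm{ab}}\simeq H^{\mathrm{ab}}.\tag{a.1}$$

**Step 2.** Let $\mathcal M$ be the moduli space over $\mathbf F_p$ of ordinary stable one-pointed curves $(Y,v_0)$ of genus $\gamma$, equipped with a basis of $H^0(Y,\omega_Y(v_0)^{\otimes3})$. Here "ordinary" is the open condition that Frobenius be bijective on $H^1(Y,\mathcal O_Y)$; it holds when all components of $Y$ are rational. The space $\mathcal M$ is smooth, and the smooth curves are dense in it [8].

By the Artin–Schreier sequence and induction on $N$, the groups $H^1(Y,\mathbf Z/p^N)$ of the geometric fibres form a locally constant sheaf $\mathcal V$ on $\mathcal M$, free of rank $\gamma$ over $\mathbf Z/p^N$.

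By proper base change, the étale $H$–torsors on $Y$ trivialized at $v_0$ are classified by an algebraic space $\mathcal H$, étale and of finite type over $\mathcal M$. Let $\mathcal H'\to\mathcal H$ be the finite étale cover classifying isomorphisms $\operatorname{Hom}(\mathcal F,\mathbf Z/p^N)\simeq\mathcal V$. The automorphism $\alpha$ induces a deck transformation $\alpha^*$ of this cover.

**Step 3.** We work over $\overline{\mathbf F}_p$. Start with a stable curve of genus $0$ with marked points $v_0,a_1,b_1,\dots,a_\gamma,b_\gamma$, and glue each $a_i$ to $b_i$. The dual graph of the resulting curve $Y$ is a tree with $\gamma$ additional oriented edges. Its fundamental group, based at the component of $v_0$, therefore has a standard basis.

A basis $\mathbf f=(f_1,\dots,f_\gamma)$ of $\mathcal F$ identifies this group with $\mathcal F$. Coverings of the graph give étale coverings of $Y$. So $\mathbf f$ determines an $H$–torsor, by means of $\theta$, and a trivialization of $\mathcal V$. This construction works in families over the connected variety $\overline M_{0,2\gamma+1}$. All the resulting points of $\mathcal H'$ thus lie in one connected component $Z(\mathbf f)$.

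We claim that $Z(\mathbf f)$ does not depend on $\mathbf f$. Permuting or inverting the $f_i$ only relabels the marked points. Now take a curve with two rational components, the first containing $v_0$ and having $\gamma-2$ nodes, the second smooth and meeting the first in three points. Let $e_0,e_1,e_2$ be the corresponding edges, oriented away from the first component.

If $e_0$ is regarded as the tree, the standard basis can be taken to begin with $e_1e_0^{-1},\,e_0e_2^{-1}$. If $e_1$ is regarded as the tree, it can be taken to begin with $e_1e_0^{-1},\,e_1e_2^{-1}$. Hence
$$Z(f_1,f_2,f_3,\dots)=Z(f_1,f_1f_2,f_3,\dots).$$
By Nielsen's theorem these moves connect all bases, which proves the claim. Call the common component $Z$.

On a fixed curve, the bases $\mathbf f$ and $\alpha\mathbf f$ give the same point of $\mathcal H$, by (a.1). They give points of $\mathcal H'$ which differ by $\alpha^*$. Therefore $\alpha^*Z=Z$.

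**Step 4.** The component $Z$ is smooth, hence irreducible, and the smooth curves form a dense open subset of it. Descend $Z$ to a finite field, and apply the Lang–Weil estimate to its twist by $\alpha^*$. For a suitable large $q$ we find a point of $Z$, corresponding to a smooth curve, on which the $q$–Frobenius acts as $\alpha^*$.

Its image in $\mathcal H$ is $\mathbf F_q$–rational. It gives a smooth curve $Y/\mathbf F_q$, a rational point $v_0$, and an étale $H$–torsor which splits completely at $v_0$. The torsor is geometrically connected. Indeed, this holds for the curves of Step 3 because $\theta$ is surjective, and the number of geometric connected components is locally constant in a proper flat family with geometrically reduced fibres.

Let $k=\mathbf F_q(Y)$. Frobenius acts on $H^1(Y_{\overline{\mathbf F}_p},\mathbf Z/p^N)$ through $(\alpha^*)^{\pm1}$. By class field theory and (a.1), taking invariants gives
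$$\operatorname{Hom}(\operatorname{Pic}^0(Y),\mathbf Z/p^N)\simeq\operatorname{Hom}(H^{\mathrm{ab}},\mathbf Z/p^N).$$
Since $p^N>|H|$, the $p$–part of $h_k$ is $|E^{\mathrm{ab}}|$. $\square$

**Proof of (2).** Let $\mathcal O\subseteq k$ be the ring of functions regular outside $v_0$, and let $\Pi$ be the pro-$p$ fundamental group of $\operatorname{Spec}\mathcal O$. Let $\Gamma$ be the Galois group of the maximal $p$–extension of $k_{v_0}$. It is a free pro-$p$ group of infinite rank. Since the class group of $\mathcal O$ is finite, the natural map $\Gamma\to\Pi$ extends to a surjection
$$\Gamma*\mathcal F'\longrightarrow\Pi,\tag{a.2}$$
where $\mathcal F'$ is free pro-$p$ of finite rank and $*$ is the free pro-$p$ product.

Put $\wp(x)=x^p-x$. The group $H^2(\Pi,\mathbf F_p)$ embeds in $H^2(\operatorname{Spec}\mathcal O,\mathbf F_p)$, which vanishes by Artin–Schreier theory. The map $H^1(\Pi,\mathbf F_p)\to H^1(\Gamma,\mathbf F_p)$ is $\mathcal O/\wp\mathcal O\to k_{v_0}/\wp k_{v_0}$. Its cokernel is finite, because $\wp k_{v_0}$ contains the maximal ideal $\mathfrak m_{v_0}$, and $k_{v_0}/(\mathcal O+\mathfrak m_{v_0})$ is finite by Riemann–Roch. The five-term exact sequence now shows that the kernel of (a.2) is generated, as a closed normal subgroup, by finitely many elements $u_1,\dots,u_t$.

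The $E$–extension of part (1) gives a homomorphism $\theta_0:\Gamma*\mathcal F'\to\mathcal G$. It kills $\Gamma$ and the $u_h$, and maps $\mathcal F'$ onto $E$. Let $d_1,\dots,d_n$ generate $D$, and choose distinct members $\tau_{ij}$, $1\le i\le n$, $1\le j\le J$, of a basis of $\Gamma$. For $c\in\mathbf F_p^J$, let $\theta_c$ agree with $\theta_0$ on $\mathcal F'$ and on the other basis elements, and put
$$\theta_c(\tau_{ij})=1+c_j^{p-1}(d_i-1)\in\{1,d_i\}\subseteq\mathbf F_p[\mathcal G].$$

The $|\mathcal G|$–th power of the augmentation ideal of $\mathbf F_p[\mathcal G]$ is zero. By the Magnus expansion, the coordinates of the elements $\theta_c(u_h)-1$ are therefore $t|\mathcal G|$ polynomials in $c$, each of degree less than $p|\mathcal G|$. They vanish at $c=0$. If $J>tp|\mathcal G|^2$, the Chevalley–Warning theorem gives a common zero $c\ne0$.

For this $c$, the map $\theta_c$ factors through $\Pi$. It sends $\Gamma$ onto $D$ and $\mathcal F'$ onto $E$, so it is surjective and defines the required extension. $\square$
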